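# Exact Potts Model Partition Function and Its Zeros on Strips of the Triangular Lattice of Arbitrary Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the partition function of the $q$-state Potts model on cyclic strips of the triangular lattice, of arbitrary width $L$ and arbitrary length, on the curve $q=v^3+3v^2$. The calculation also gives all transfer-matrix eigenvalues for free and Möbius strips. For every width we identify the dominant term throughout the ferromagnetic range and in the antiferromagnetic range $0<q<-2v<2$, and show that the singular locus $\mathcal B$ avoids both. On the part $|v|<1$ of the curve, the free energy of the cyclic strip is expressed through at most $L$ real numbers and converges at rate $1/L$ to an explicit integral. Finally, we prove that every Beraha number $4\cos^2(\pi/p)$ is a limit of zeros of cyclic strips. For an explicit interval of $v$, this happens exactly when $L\ge\lfloor p/2\rfloor$.

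## 1 Introduction

The Potts model on a graph $G=(V,E)$, with coupling $J$ at temperature $T$, has the partition function
$$Z(G,q,v)=\sum_{E'\subseteq E}q^{k(E')}v^{|E'|},\qquad v=e^{J/k_BT}-1, \tag{1.1}$$
where $k(E')$ counts the components of $(V,E')$. The ferromagnet has $v>0$ and the antiferromagnet has $-1\le v<0$. Up to a prefactor, $Z$ is the Tutte polynomial at
$$x=1+q/v,\qquad y=1+v. \tag{1.2}$$

On a strip of width $L$ and length $m$, both counted in vertices, $Z$ has the form $\sum_jc_j\lambda_j^m$. The reduced free energy is $f=L^{-1}\ln\max|\lambda_j|$, the maximum being over terms whose coefficient is not identically zero. Thus $m\to\infty$ is taken before $q$ is specialized, as in the definition $f_{qn}$ of [1]. The locus where $f$ is nonanalytic is denoted $\mathcal B$.

Chang and Shrock [1] calculated $Z$, $f$ and $\mathcal B$ for triangular strips with $L=2$ and free, cyclic or Möbius boundary conditions. Explicit results were later obtained up to $L=6$ for free strips [2] and up to $L=5$ for cyclic and Möbius strips [3]. Ref. [3] constructs the transfer matrices for general $L$, but does not determine their spectra. The infinite lattice was solved by Baxter, Temperley and Ashley [4] on the curve
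$$q=v^3+3v^2, \tag{1.3}$$
whose branch $v>0$ is the ferromagnetic transition line. Open self-dual strips of the square lattice are solvable by the Bethe ansatz [5].

The branch $-2<v<0$ of (1.3) lies in the Berker–Kadanoff phase. Saleur [6] argued that in this phase the dominant sector changes, and zeros accumulate, at Beraha numbers $B_p=4\cos^2(\pi/p)$. Calculations for small widths support this [7]. Recently Mactabi [8] proved that real chromatic roots accumulate at each noninteger $B_p$, using triangulations constructed separately for each $p$.

Here we treat the ordinary triangular strips for all $L\ge2$. Theorem 1 gives the full spectrum on (1.3). Theorem 2 determines the dominant term and $\mathcal B$ in two-dimensional ranges of physical parameters. Theorem 3 gives the free energy on (1.3), and Theorem 4 concerns the Beraha numbers. We do not obtain a closed form for $Z$ off the curve.

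## 2 Free, Cyclic and Möbius Strips

Let $N=2L$ and $\delta^2=q$. The Temperley–Lieb algebra has generators $e_1,\dots,e_{N-1}$, with $e_i^2=\delta e_i$ and $e_ie_{i\pm1}e_i=e_i$, and distant generators commute.

For $0\le d\le L$, the module $W_d$ has as basis the link patterns on $N$ points with $M=L-d$ noncrossing arcs and $2d$ unpaired points (defects), none under an arc. The generator $e_i$ joins the lines at $i,i+1$ and creates the arc $(i,i+1)$. It gives a factor $\delta$ if a loop closes, and zero if two defects are joined. The dimension is
$$n(L,d)=\frac{2d+1}{L+d+1}\binom{2L}{L-d}.$$

Put $w=v/\delta$ and
$$g_i=\begin{cases}1+e_i/w,& i\text{ odd},\\ 1+we_i,& i\text{ even},\end{cases}\qquad S=(g_1g_2\cdots g_{N-1})(g_2g_4\cdots g_{N-2}). \tag{2.1}$$
Odd factors represent longitudinal edges, and even factors represent the other edges. On a pattern containing the arc $(i,i+1)$, $g_i$ acts as $x$ for odd $i$ and as $y$ for even $i$.

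Let $S_d$ be the matrix of $S$ on $W_d$. After rescaling the basis vectors, the transfer matrices of [3] are $v^LS_d$. The formulas of [2,3] then read
$$Z_{\rm cyc}=v^{Lm}\sum_{d=0}^Lc^{(d)}\operatorname{Tr}S_d^m,\qquad Z_{\rm Mb}=v^{Lm}\sum_{d=0}^L\tilde c^{(d)}\operatorname{Tr}(S_d^mJ_d),\qquad Z_{\rm free}=v^{L(m-1)}\alpha S_0^{m-1}\beta. \tag{2.2}$$
Here $c^{(d)}=U_{2d}(\delta/2)$, with $U_n$ the Chebyshev polynomial of the second kind. It is a monic integer polynomial of degree $d$ in $q$. The permutation matrix $J_d$ reflects patterns, and $\tilde c^{(0)}=1$, $\tilde c^{(1)}=q-1$.

The vector $\beta$ is the pattern $(1,2)(3,4)\cdots$, and $\alpha=\delta^L\langle\beta|g_2g_4\cdots g_{N-2}$, where the pairing gives $\delta$ for each loop. The entries of $\alpha$ are polynomials in $\delta,w$ with nonnegative coefficients.

## 3 Strips on the Curve $q=v^3+3v^2$

### 3.1 Results for $Z$

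Parametrize (1.3) by
$$v=2\cos2\theta-1,\quad \delta=2\cos\eta,\quad w=\frac1{2\cos\theta},\qquad \eta=3\theta,\quad\gamma=\pi-\eta. \tag{3.1}$$
Then $x=y^2+y-1$. For a polynomial $P(X)$, write $P[\omega]=P(\cos\omega)$.

A *pair of level $d$* consists of monic polynomials $Q$ of degree $M=L-d$ and $P$ of degree $L+d+1$, where $P$ has no $X^M$ term. It determines a monic polynomial $\Phi$ of degree $N$ through
$$P[\omega+\eta]Q[\omega-\eta]-P[\omega-\eta]Q[\omega+\eta]=\kappa\sin\omega\;\Phi[\omega],\qquad\kappa=-2\sin((2d+1)\eta). \tag{3.2}$$

**Theorem 1.** *Let $\theta\in\mathbb C$ with $\theta/\pi\notin\mathbb Q$. Counted with multiplicity, exactly $n(L,d)$ pairs of level $d$ satisfy (3.2) with*
$$\Phi(X)=(X-\cos2\theta)^{L+1}(X-1)^{L-1}. \tag{3.3}$$
*The eigenvalues of $S_d$, with multiplicity, are*
$$\mu(P,Q)=\frac{P[7\theta]Q[5\theta]-P[5\theta]Q[7\theta]}{P[7\theta]Q[\theta]-P[\theta]Q[7\theta]}. \tag{3.4}$$
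*This equals $Q[5\theta]/Q[\theta]$ whenever $Q[\theta]\ne0$. In particular,*
$$Z_{\rm cyc}=v^{Lm}\sum_{d=0}^L\frac{\sin((2d+1)\eta)}{\sin\eta}\sum_{(P,Q)\text{ of level }d}\mu(P,Q)^m. \tag{3.5}$$

For rational $\theta/\pi$, $Z_{\rm cyc}$ is the limit of (3.5).

We embed $S$ in a family with parameters $z=(z_1,\dots,z_N)$. For any $\eta$, with $\delta=2\cos\eta$, set
$$r_i(u)=1+\frac{\sin u}{\sin(\eta-u)}\,e_i,$$
$$S(z)=r_1(z_1+z_2)\cdots r_{N-1}(z_1+z_N)\,r_{N-1}(z_1-z_N)\cdots r_1(z_1-z_2). \tag{3.6}$$
The following lemma is proved in the appendix.

**Lemma 1.** *Let $\eta/\pi\notin\mathbb Q$. The map $(P,Q)\mapsto\Phi$ on pairs of level $d$ is a finite map $\mathbb C^N\to\mathbb C^N$ of degree $n(L,d)$. For generic $z$, the eigenvalues of $S(z)$ on $W_d$ are $Q[2z_1+\eta]/Q[2z_1-\eta]$, one for each pair with $\Phi=\prod_k(X-\cos2z_k)$.*

*Proof of Theorem 1.* By (3.1), $r_i(0)=1$, $r_i(\theta)=1+we_i$ and $r_i(2\theta)=1+e_i/w$. Hence $S(z)$ is exactly the triangular-strip operator (2.1) when
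$$z_1=z_2=z_4=\dots=z_N=\theta,\qquad z_3=z_5=\dots=z_{N-1}=0. \tag{3.7}$$
These values give (3.3).

Let a generic $z$ tend to (3.7). Since the map in Lemma 1 is finite, its fibers converge with multiplicity. At $\omega=2z_1$, equation (3.2) says that the values of $(P,Q)$ at $2z_1\pm\eta$ are proportional. The eigenvalue in Lemma 1 is therefore (3.4) with $\theta,5\theta,7\theta$ replaced by $2z_1-\eta$, $2z_1+\eta$, $2z_1-3\eta$. This expression is continuous at (3.7), where its denominator is $\kappa\sin4\theta\,\Phi[4\theta]\neq0$. $\square$

### 3.2 Bethe equations and the case $L=2$

Let $X_j=\cos\omega_j$ be the roots of $Q$, and put $Q_j=Q/(X-X_j)$. Setting $\omega=\omega_j\pm\eta$ in (3.2) gives $\kappa\Phi[\omega_j\pm\eta]=2\sin\eta\,P(X_j)Q_j[\omega_j\pm2\eta]$. Hence
$$\Phi[\omega_j-\eta]\,Q_j[\omega_j+2\eta]=\Phi[\omega_j+\eta]\,Q_j[\omega_j-2\eta],\qquad1\le j\le M. \tag{3.8}$$
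We need a converse that includes rational $\theta/\pi$.

**Lemma 2.** *Let $0<\theta<\pi/3$. Suppose $Q$ satisfies (3.8) with (3.3), the $2M$ numbers $\cos(\omega_j\pm\eta)$ are distinct, and $Q[\theta]\ne0$. Then $Q[5\theta]/Q[\theta]$ is an eigenvalue of $S_d$.*

*Proof.* Distinctness implies $Q_j[\omega_j\pm2\eta]\ne0$. For fixed $Q$, (3.8) imposes $M$ linear conditions on $\Phi$, involving $2M\le N$ distinct points. They are independent already on polynomials of degree less than $N$. We may therefore move $\eta$ slightly to an irrational multiple of $\pi$, and retain (3.8) by a small change of the monic polynomial $\Phi$.

For this $\eta$, regard the left side of (3.2), divided by $\sin\omega$, as a linear function of an arbitrary $P$ of degree at most $N-M+1$. Its kernel is $\mathbb CQ$, since a rational function of $\cos\omega$ with period $2\eta$ is constant. Its image has dimension $N-M+1$ and so fills the solution space of (3.8). Thus $\Phi$ comes from a pair $(P,Q)$.

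Approximate this pair by generic ones, apply Lemma 1, and let all the perturbations tend to zero. The limit is legitimate because $\sin\theta$, $\sin2\theta$, $\sin3\theta$ and $Q[\theta]$ are nonzero. $\square$

As a check, take $L=2$ and $d=1$. Then (3.8) says that $X_1$ is a root of the cubic $(\Phi[\omega+\eta]-\Phi[\omega-\eta])/\sin\omega$. The three values $\mu=(X_1-\cos5\theta)/(X_1-\cos\theta)$ satisfy
$$\mu^3-(3y^2+4y+1)\mu^2+y(y+1)(3y^2+3y-2)\mu-x^2y^2=0.$$
This is the cubic of [1], in Tutte variables, at $x=y^2+y-1$.

## 4 The Locus $\mathcal B$ for Real $q$ and $v$

In this section $q$ and $v$ are independent.

**Theorem 2.** *The following hold for every $L\ge2$.*

*(a) For $q>0$ and $v>0$, a single eigenvalue of $S_0$ is dominant for all three boundary conditions. The free energies coincide, and $\mathcal B$ avoids this range.*

*(b) For $0<q<-2v<2$, a single eigenvalue of $S_1$ is dominant for cyclic and Möbius strips. A single, strictly smaller eigenvalue of $S_0$ is dominant for free strips. In all three cases $\mathcal B$ avoids this range.*

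*(c) For each $0<q<2$, the free energy of the cyclic strip is nonanalytic at some finite temperature with $-q/2\le v<0$.*

*(d) Give the longitudinal edges of the cyclic strip a separate weight $v'$. In the range $q>0$, $-1<v<0$, $v'<-q$, the locus $\mathcal B$ consists exactly of the planes $q=B_4,B_6,\dots,B_{2L}$. The dominant sector is the largest $d\le L$ with $B_{2d}<q$.*

### 4.1 Ordering of the sectors

Choose the sign of $\delta$ so that $w>0$. Let $\mathcal D$ be the connected set of real $(\delta,w)$ with $w>0$, $x>-1$ and $y>0$. It contains the ranges in (a) and (b), and the line $\delta=0$.

Perron–Frobenius theory in the link basis was used to order the levels of spin chains in [9]. The map $\varphi$ below deforms a homomorphism that exists at roots of unity [10].

**Lemma 3.** *On $\mathcal D$, each $S_d$ is a primitive nonnegative matrix. If $\mu_d$ is its Perron eigenvalue, then $\mu_{d-1}-\mu_d$ has the sign of $\epsilon_d=\delta+2\cos(\pi/2d)$.*

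*Proof.* Regroup (2.1) as
$$S=(g_1g_2)(g_3g_4)\cdots(g_{N-3}g_{N-2})\,(g_{N-1}g_{N-2})\,g_2g_4\cdots g_{N-4}. \tag{4.1}$$
The unpaired even factors are nonnegative. For odd $i$, $j=i\pm1$ and a pattern $A$,
$$g_ig_jA=\begin{cases}(x+1)A+we_jA,&A\text{ contains }(i,i+1),\\ y(A+e_iA/w),&A\text{ contains }(j,j+1),\\ A+e_iA/w+we_jA+e_ie_jA,&\text{otherwise}.\end{cases}$$
No loop closes on the right. Every factor in (4.1) is thus nonnegative with positive diagonal, and $S_d$ has a positive entry for every move $A\to e_iA$ between patterns.

These moves connect any $A$ to any $A'$, because the diagram with halves $A'$ and $A$ is a product of generators. Hence $S_d$ is primitive.

Let $\varphi_k:W_d\to W_{d-1}$ join the $k$th and $(k+1)$th defects by an arc, and put
$$\varphi=\sum_{k=1}^{2d-1}b_k\varphi_k,\qquad b_k=\sin\frac{k\pi}{2d}.$$
If $i,i+1$ are not both defects of $A$, then $e_i\varphi A=\varphi e_iA$. If they are its $k$th and $(k+1)$th defects, then $e_iA=0$, while
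$$e_i\varphi A=(b_{k-1}+\delta b_k+b_{k+1})\varphi_kA=\epsilon_db_k\varphi_kA.$$
So $e_i\varphi-\varphi e_i=\epsilon_d\psi_i$ with $\psi_i\ge0$, and every pattern in the image of $\psi_i$ contains $(i,i+1)$.

For a paired factor this gives
$$g_ig_j\varphi-\varphi g_ig_j=\epsilon_d\,(wg_i\psi_j+\psi_ig_j/w).$$
The bracket is nonnegative, since a pattern containing $(j,j+1)$ cannot contain $(i,i+1)$. Telescoping (4.1), we get $S_{d-1}\varphi-\varphi S_d=\epsilon_d\Psi$ with $\Psi\ge0$ and $\Psi\ne0$.

Take the left Perron vector $\ell$ of $S_{d-1}$ and the right Perron vector $r$ of $S_d$. Then
$$(\mu_{d-1}-\mu_d)\,\ell\varphi r=\epsilon_d\,\ell\Psi r,$$
and both pairings are positive. $\square$

### 4.2 Ferromagnetic and antiferromagnetic ranges

*Proof of Theorem 2.* In (a), $\delta>0$, so $\mu_0>\mu_1>\dots>\mu_L$. In (b), $-\sqrt2<\delta<0$, so $\mu_0<\mu_1>\mu_2>\dots>\mu_L$. Each $\mu_d$ is simple and hence analytic.

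The cyclic coefficient of $\mu_d^m$ is $c^{(d)}$. The Möbius coefficient is $\tilde c^{(d)}$ times a positive number. The free coefficient of $\mu_0^{m-1}$ is analytic on $\mathcal D$ and positive for $\delta>0$. None of the relevant coefficients vanishes identically, which proves (a) and (b).

As $v\to0$ at fixed $q$, $v^LS\to\delta^Le_1e_3\cdots e_{N-1}$. This is zero on $W_1$ and has the eigenvalue $q^L$ on $W_0$. If $f$ were analytic on $-1<v<0$, then by (b) $(-1)^Le^{Lf}$ would be an eigenvalue of $v^LS_1$ throughout. It would tend to zero as $v\to0$, whereas $e^{Lf}\to q^L$. This proves (c).

In (d) the odd factors are $1+(\delta/v')e_i$ with $\delta=-\sqrt q$. Every $g_i$ is then nonnegative with positive diagonal, so the proof of Lemma 3 applies without regrouping. Since $\epsilon_d=\sqrt{B_{2d}}-\sqrt q$, the claim follows. $\square$

## 5 Free Energy on the Curve

### 5.1 Results for $f$

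For $0<\theta<\pi/3$, define
$$\Theta_\zeta(s)=2\arctan(\cot\zeta\tanh s),\qquad F(s)=\frac{\cosh2s-\cos5\theta}{\cosh2s-\cos\theta},$$
$$\Pi=(L+1)(\Theta_{\theta/2}+\Theta_{5\theta/2})+2(L-1)\Theta_{3\theta/2},$$
$$\sigma(\theta)=\int_0^\infty\frac{\sinh\gamma t\,(2\sinh2\theta t+\sinh4\theta t)}{t\,\sinh\pi t\,\cosh3\theta t}\,dt. \tag{5.1}$$
Consider, for $0<s_1<\dots<s_M$, the equations
$$\Pi(s_j)-\sum_{i\ne j}\big[\Theta_\eta(s_j-s_i)+\Theta_\eta(s_j+s_i)\big]=2\pi j,\qquad1\le j\le M. \tag{5.2}$$

**Theorem 3.** *Let $q=v^3+3v^2$ with $0<|v|<1$, and take $0<\theta<\pi/4$ in (3.1). For $v>0$, let $M=L$ and allow any of the three boundary conditions. For $v<0$, let $M=L-1$ and take cyclic or Möbius boundary conditions. Then (5.2) is solvable, and*
$$f=\ln|v|+\frac1L\max\sum_{j=1}^M\ln F(s_j), \tag{5.3}$$
*the maximum being over its solutions. For $v<0$ the solution is unique. Moreover,*
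$$f=\ln|v|+\sigma(\theta)+O(1/L). \tag{5.4}$$

For $v>0$ the limit is the bulk free energy of [4]. Equation (5.4) proves that its continuation remains dominant on the antiferromagnetic branch, where (1.1) has terms of both signs. The method of continuing Bethe roots from a solvable point goes back to Yang and Yang; see [11] for the periodic six-vertex model.

### 5.2 Real solutions

**Lemma 4.** *Let $0\le d<L$, $M=L-d$, and let $I$ be the interval of $\theta\in(0,\pi/3)$ with $(2d+2)\gamma>\pi$. Over every compact subinterval of $I$ there is a connected set of solutions $(\theta,s)$ of (5.2) projecting onto it. For every solution, $\mu=\prod_jF(s_j)$ is an eigenvalue of $S_d$, and*
$$|\ln\mu-L\sigma(\theta)|\le C(\theta,d). \tag{5.5}$$

*Proof.* Since $e^{i\Theta_\zeta(s)}=\sin(\zeta+is)/\sin(\zeta-is)$, exponentiating (5.2) gives (3.8) with $\omega_j=2is_j$. Lemma 2 shows that $\mu$ is an eigenvalue.

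*Existence.* We first show that, for $\theta$ in a compact subset of $I$, solutions stay in a compact subset of the cone $0<s_1<\dots<s_M$. We have $\Pi(\infty)=4L\gamma$ and $\Theta_\eta(\infty)=2\gamma-\pi$.

Suppose that exactly the top $k\ge1$ roots tend to infinity, and add their equations. The terms $\Theta_\eta(s_j-s_i)$ among these roots cancel. The left side minus the right side tends to
$$k\big[4L\gamma-(2M-k-1)(2\gamma-\pi)-(2M-k+1)\pi\big]=2k\big[(2d+k+1)\gamma-\pi\big]>0,$$
a contradiction. Also, $s_1=0$ makes the first left side zero, and $s_j=s_{j+1}$ makes two left sides equal. Both are impossible.

Now fix $\theta<\pi/6$ and multiply the sum in (5.2) by a parameter decreasing from $1$ to $0$. The same exclusions apply, because $2\gamma-\pi>0$. At the end the equations are $\Pi(s_j)=2\pi j$, with $\Pi'>0$ and $\Pi(\infty)>2\pi L$. They have one nondegenerate solution. The Brouwer degree of (5.2) is therefore $1$ throughout $I$, and Leray–Schauder continuation [12] supplies the connected set.

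*The estimate.* Let $n(s)$ be the odd step function with unit jumps at $\pm s_j$. Put $\mathcal K=\Theta_\eta'/2\pi$, so that $\|\mathcal K\|_1=|1-2\eta/\pi|<1$. Integration by parts turns (5.2) into
$$j+(\mathcal K*n)(s_j)=\frac{\Pi(s_j)+\Theta_\eta(2s_j)}{2\pi}. \tag{5.6}$$

The Fourier transform of $\Theta_\zeta'$ is $2\pi\sinh((\pi/2-\zeta)k)/\sinh(\pi k/2)$. Hence the odd solution of $n_*+\mathcal K*n_*=\Pi/2\pi$ has
$$\widehat{n_*'}(k)=\frac{(L+1)\cosh\theta k+L-1}{\cosh(3\theta k/2)}.$$
The inverse transform of $\cosh ak/\cosh bk$ is positive for $|a|<b$. So $n_*$ is increasing, with $n_*(\infty)=L$.

Put $D=n-n_*$. It is monotone between the jumps, so $\|D\|_\infty$ is a one-sided limit of $|D|$ at a jump, or else equals $|D(\infty)|=d$. By (5.6), $|D(s_j\pm0)|\le\frac32+\|\mathcal K\|_1\|D\|_\infty$. Therefore
$$\|D\|_\infty\le\max\Big(d,\ \frac{3}{2(1-\|\mathcal K\|_1)}\Big).$$

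The function $F$ decreases to $1$ on $s\ge0$. It follows that $\ln\mu=\frac12\int\ln F\,dn$ differs from $\frac12\int\ln F\,dn_*$ by at most $\|D\|_\infty\ln F(0)$.

Finally, $\ln F=\int_{\theta/2}^{5\theta/2}\Theta_\zeta'\,d\zeta$ has the transform
$$\frac{4\pi\sinh(\gamma k/2)\sinh\theta k}{k\sinh(\pi k/2)}.$$
By Parseval's formula, $\frac12\int\ln F\,dn_*$ equals $L\sigma(\theta)$ plus a term independent of $L$. $\square$

### 5.3 Identification of the dominant term

*Proof of Theorem 3.* The arc $0<\theta<\pi/4$ lies in $\mathcal D$, since $y>0$ and $x+1=y(y+1)$. By Theorem 2 and Lemma 4, it suffices to find a solution with $\mu=\mu_d$, where $d=0$ for $v>0$ and $d=1$ for $v<0$.

The eigenvalue $\mu_d$ is simple. So on a connected set of solutions, $\mu=\mu_d$ holds everywhere or nowhere, and we need only examine $\theta\to\pi/6$.

In this limit $\Theta_\eta\to0$ uniformly and $\Pi(\infty)\to2\pi L$. Hence $\mu\to F_1\cdots F_M$, where $F_j=F(\Pi^{-1}(2\pi j))$ and $F_1>\dots>F_{L-1}>F_L=1$. The limit is an eigenvalue of $S_d$ at $\theta=\pi/6$.

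At that point $\eta=\pi/2$, and the one-root equation (3.8) is invariant under $X_1\to-X_1$. This inverts the eigenvalue, since $\cos5\theta=-\cos\theta$. By Lemma 2, $S_{L-1}$ has the eigenvalues $F_j^{\pm1}$ for $j<L$.

Now use the spin spaces $V_M$ of the appendix. By continuity in $\delta$, the spectrum on $V_M$ is the union of those of $S_d,\dots,S_L$. On $V_1$, which has dimension $2L$, the two remaining eigenvalues equal $1$, because $S_L=1$ and $\det S=1$.

At $\delta=0$, each $g_i$ fixes $\uparrow\uparrow$ and $\downarrow\downarrow$, and its block on $\uparrow\downarrow,\downarrow\uparrow$ has determinant $1$. Thus $S$ on $V_M$ is the $M$th exterior power of $S$ on $V_1$. Its spectral radius is $F_1\cdots F_M$, so this number equals $\mu_d$. By simplicity, $\mu=\mu_d$ near $\theta=\pi/6$, as required.

For uniqueness, let $\pi/6<\theta<\pi/4$. Then $\Theta_\eta'<0$. Also $\Pi'>0$, because $\Theta'_{\theta/2}+\Theta'_{5\theta/2}$ has the sign of $\cosh2s\cos2\theta-\cos3\theta$. The left side of (5.2) is therefore the gradient of a strictly convex function. $\square$

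## 6 Zeros at the Beraha Numbers

Fix $L$ and $v$. Call $q_0$ a *limit of zeros* if each complex neighborhood of $q_0$ contains zeros of $Z_{\rm cyc}$ for infinitely many $m$. The point $B_2=0$ is always a zero.

**Theorem 4.** *Let $p\ge3$ be an integer.*

*(a) If $-2<v<-B_p/2$, then $B_p$ is a limit of zeros if and only if $L\ge\lfloor p/2\rfloor$.*

*(b) If $p\ge4$, $|y|<1$ and*
$$B_p<2(1-y)+\frac{1-y^2}{1+y^2}, \tag{6.1}$$
*then $B_p$ is a limit of zeros for all sufficiently large $L$.*

*(c) If $v\in(-2,0)$ satisfies $v^3+3v^2=B_p$, then $B_p$ is a limit of zeros for all sufficiently large $L$.*

Part (b) includes physical temperatures. It applies to $q=2$ for $0\le y\le0.37$, and to $q=(3+\sqrt5)/2$ for $0\le y\le0.16$. For $L=2$, the crossing at $q=2$ was found in [1] for $y<0.2807\ldots$.

We use the following theorem of Jones and Wenzl [13]. At $q=B_p$, the trace $\operatorname{tr}=q^{-L}\sum_dc^{(d)}\operatorname{Tr}_{W_d}$ is positive, with $\operatorname{tr}1=1$. The quotient of the Temperley–Lieb algebra by its null ideal is a finite-dimensional $C^*$-algebra $\mathcal A_N$, in which the $E_i=e_i/\delta$ are orthogonal projections. Any $p-2$ consecutive $E_i$ have zero common kernel. If $N\le p-2$, the null ideal is zero.

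The cancellation mechanism is the one proposed in [6], and positivity is combined with contracting local factors in [8]. The next lemma lets us pass to large widths without identifying the dominant eigenvalue. Let $\rho(q)$ be the largest spectral radius of the $S_d$.

**Lemma 5.** *If $\nu=\limsup_m|\operatorname{tr}S^m|^{1/m}$ satisfies $\nu<\rho$ at $q=B_p$, then $B_p$ is a limit of zeros.*

*Proof.* Otherwise, for all large $m$, $h_m=m^{-1}\ln|v^{-Lm}Z_{\rm cyc}|$ is harmonic on a fixed disk about $B_p$. These functions are bounded above by a constant $C$.

For transcendental $q$, each distinct eigenvalue has a nonzero total coefficient in (2.2), since the $c^{(d)}$ have distinct degrees. Hence $\limsup h_m(q)=\ln\rho(q)$.

Harnack's inequality gives $C-h_m(q)\ge(1-\varepsilon)(C-h_m(B_p))$, where $\varepsilon\to0$ as $q\to B_p$, uniformly in $m$. Let $m\to\infty$, and then let $q\to B_p$ through transcendental values. This yields $\rho(B_p)\le\nu$, a contradiction. $\square$

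*Proof of Theorem 4.* In $\mathcal A_N$, $g_i$ equals $1+(x-1)E_i$ for odd $i$ and $1+(y-1)E_i$ for even $i$. We have $\nu\le\|S\|$, and $\rho\ge1$ because $S_L=1$.

(a) Here $|x|,|y|<1$. Each $g_i$ fixes $\ker E_i$ and strictly shortens every other vector. A vector whose length is preserved by $S$ is therefore killed by all the $E_i$. If $L\ge\lfloor p/2\rfloor$, there are at least $p-2$ generators, so $\|S\|<1$ and Lemma 5 applies.

If $L<\lfloor p/2\rfloor$, then $N\le p-2$ and every $W_d$ is an irreducible representation of $\mathcal A_N$. The same argument gives $\|S_d\|<1$ for $d<L$. Thus $v^{-Lm}Z_{\rm cyc}\to c^{(L)}\ne0$ uniformly near $B_p$.

(b) Let $Y_i=g_{2i}g_{2i-1}g_{2i}$, a self-adjoint operator representing one triangle. A cyclic permutation of the factors turns $S$ into $Y_1\cdots Y_{L-1}g_{N-1}$.

Since $q>1$, the algebra generated by $e_{2i-1},e_{2i}$ is a quotient of $\mathbb C\oplus M_2(\mathbb C)$. On the first summand both generators vanish and $Y_i=1$. On the second, $Y_i$ has the characteristic polynomial
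$$\chi(t)=t^2-(x+y^2+y+1)t+xy^2.$$
Now $\chi(1)=(1+y)(q-1)>0$, and $\chi(-1)=x(1+y^2)+y^2+y+2>0$ by (6.1). Also $xy^2<1$. Both roots therefore lie in $(-1,1)$.

As in (a), a product of $\lfloor p/2\rfloor$ consecutive $Y_i$ has norm less than $1$. This norm is computed in a copy of $\mathcal A_{2\lfloor p/2\rfloor+1}$, so it does not depend on the position or on $L$. Hence $\nu\to0$ as $L\to\infty$, and Lemma 5 applies.

(c) Here $\gamma=\pi/p$. The case $p=3$ is covered by (a). For $p\ge4$ we have $\pi/4\le\theta<\pi/3$, so $-1<y\le0$ and $x\le-1$. Thus $\nu\le|x|^L$. Lemma 4 with $d=p$ gives $\rho\ge e^{L\sigma-C}$ for $L>p$. It remains to prove that $\sigma>\ln|x|$.

Put $c=\cos\theta>1/2$. Since $1+y=\sin\gamma/\sin\theta$,
$$\ln|x|\le-y(1+y)\le\frac{\gamma\,(2-4c^2)}{\sin\theta}.$$
Using $\sinh\gamma t\ge\gamma t$ and $\cosh3\theta t\le\cosh\pi t$ in (5.1),
$$\sigma\ge2\gamma\int_0^\infty\frac{2\sinh2\theta t+\sinh4\theta t}{\sinh2\pi t}\,dt=\gamma\Big(\tan\frac\theta2+\frac12\tan\theta\Big).$$
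Therefore
$$\sigma-\ln|x|\ge\frac{\gamma}{\sin\theta}\Big(4c^2-\frac{3c}2-1+\frac1{2c}\Big).$$
The bracket equals $1/4$ at $c=1/2$ and increases with $c$. $\square$

## 7 Summary

We have extended the exact solution of [1] from width $2$ to every width on the curve $q=v^3+3v^2$. Off the curve, we have found the dominant term for every width in the ferromagnetic range and for $0<q<-2v<2$. We have also shown that the cyclic antiferromagnet has a finite-temperature singularity for all $0<q<2$, and that every Beraha number is a limit of zeros of the isotropic cyclic strips.

Two questions remain. The free and Möbius coefficients on the curve have not been put in closed form. The complete sequence of crossings at $B_4,B_6,\dots,B_{2L}$ is proved only for the anisotropic couplings of Theorem 2(d).

## 8 Appendix: Proof of Lemma 1

The Wronskian form of the Bethe equations is due to Pronko and Stroganov; see [14], which includes open chains. Counting its solutions by the degree of a Wronski map follows [15]. We give the details needed here.

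### 8.1 Number of pairs

Put $M'=N-M+1$. Give weight $k$ to the coefficients $Q_{M-k}$ and $P_{M'-k}$ of $X^{M-k}$ and $X^{M'-k}$. The coefficient of $X^{N-k}$ in $\Phi$ has weight at most $k$. Its part of weight $k$ is proportional to the coefficient of $X^{N+1-k}$ in
$$\sum_{a,b}P_aQ_b\sin((a-b)\eta)\,X^{a+b}. \tag{8.1}$$

Suppose these parts vanish for $1\le k\le N$. Subtracting a multiple of $Q$ from $P$ leaves (8.1) unchanged, so we may assume that their lowest degrees $a_0,b_0$ differ. The term $X^{a_0+b_0}$ then survives, which forces $a_0=M'$ and $b_0=M$. By the normalization, the original pair was $(X^{M'},X^M)$.

The leading forms thus have only the trivial common zero. By the weighted Bézout theorem, the map is finite of degree
$$\frac{N!\,(M'-M)}{M!\,M'!}=n(L,d).$$
A generic fiber consists of distinct points and avoids any prescribed proper subvariety. In particular, its polynomials $Q$ have generic roots. These also satisfy $X_j\ne\cos(2z_k\pm\eta)$. Otherwise (3.8) would make both $\cos(\omega_j\pm\eta)$ roots of $\Phi$, which is impossible for generic $z$.

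### 8.2 The commuting family

Let $\gamma=\pi-\eta$, and let $V_M\subset(\mathbb C^2)^{\otimes N}$ be the space with $M$ down spins. On sites $i,i+1$, let $e_i$ kill $\uparrow\uparrow$ and $\downarrow\downarrow$, and act on $\uparrow\downarrow,\downarrow\uparrow$ by
$$\begin{pmatrix}-e^{i\gamma}&1\\1&-e^{-i\gamma}\end{pmatrix}.$$
For irrational $\gamma/\pi$, $V_M\cong W_d\oplus\dots\oplus W_L$ [16].

Let $R(u)$ be the symmetric six-vertex matrix with weights $\sin(u+\gamma)$, $\sin u$, $\sin\gamma$. With $K(u)=\operatorname{diag}(e^{iu},e^{-iu})$, define
$$U(u)=R_{01}(u+z_1)\cdots R_{0N}(u+z_N)\,K_0(u)\,R_{0N}(u-z_N)\cdots R_{01}(u-z_1),$$
$$t(u)=\operatorname{Tr}_0K_0(-u-\gamma)U(u).$$
We use the following results of Sklyanin and Kulish [17].

1. The $t(u)$ commute. A permutation of generic $z_k$ conjugates them on each $V_M$.
2. They commute with $U_{e^{i\gamma}}(sl_2)$. Hence, for $M\le L$, each eigenvalue on $V_{M-1}$ recurs on $V_M$.
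3. Put $\omega=2u-\eta$, and let $B(u)$ be the upper right entry of $U(u)$. If generic roots satisfy (3.8), then $B(u_1)\cdots B(u_M)|\!\uparrow\cdots\uparrow\rangle$ is zero or an eigenvector. Its eigenvalue is $-2^{-N}\tau[\omega]$, where
$$\sin\omega\,\tau[\omega]Q[\omega]=\sin(\omega-\eta)\Phi[\omega-\eta]Q[\omega+2\eta]+\sin(\omega+\eta)\Phi[\omega+\eta]Q[\omega-2\eta]. \tag{8.2}$$

Let $\check R$ be $R$ times the transposition of the two factors. Then $\check R(0)=\sin\gamma$, and a direct calculation gives
$$\operatorname{Tr}_0K_0(-u-\gamma)\check R_{01}(2u)=\sin(2u+2\gamma)K_1(-u).$$
Consequently $t(z_1)$ is $\sin\gamma\sin(2z_1+2\gamma)$ times
$$K_1(-z_1)\,\check R_1(z_1+z_2)\cdots\check R_{N-1}(z_1+z_N)\,K_N(z_1)\,\check R_{N-1}(z_1-z_N)\cdots\check R_1(z_1-z_2).$$

With $G(z)=K(-z/2)$, comparison of entries shows that
$$\check R(u-z)\,(G(u)\otimes G(z))=\sin(u-z+\gamma)\,(G(z)\otimes G(u))\,r(u-z).$$
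Conjugation by $\bigotimes_kG(z_k)$ therefore removes both $K$ factors. It turns $t(z_1)$ into
$$\sin\gamma\,\sin(2z_1+2\gamma)\prod_{k\ge2}\sin(z_1+z_k+\gamma)\sin(z_1-z_k+\gamma)\;S(z).$$
At $u=z_1$ the last term of (8.2) vanishes. The corresponding eigenvalue of $S(z)$ is $Q[2z_1+\eta]/Q[2z_1-\eta]$.

### 8.3 Nonvanishing and completeness

Put $a_k^\pm=\cos(2z_k\pm\eta)$. Consider the component of the Bethe vector with down spins on the last $M$ sites. The first $N-M$ columns are frozen and contribute factors $X_j-a_k^-$. What remains is the six-vertex partition function with a reflecting end. By Tsuchiya's formula [18], it equals
$$\det\Big[\frac1{(X_j-a_k^+)(X_j-a_k^-)}\Big]_{j\le M,\ k>N-M}$$
times a nonzero constant and a product of factors $e^{iz_k}$, $\sin2u_j$, $X_j-a_k^\pm$, $(X_i-X_j)^{-1}$ and $(\cos2z_k-\cos2z_l)^{-1}$. These are all nonzero on a generic fiber.

Since we may permute the $z_k$, it suffices to show that the corresponding $M\times N$ matrix has rank $M$. If it does not, some nonzero $H/Q$ with $\deg H<M$ takes equal values at $a_k^+$ and $a_k^-$ for every $k$. Then
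$$\frac{H[\omega+\eta]Q[\omega-\eta]-H[\omega-\eta]Q[\omega+\eta]}{\sin\omega}$$
has degree at most $2M-2<N$ and vanishes at all the $\cos2z_k$. It is therefore zero, so $H/Q$ is constant and hence zero, a contradiction. Thus every pair in the fiber gives an eigenvalue $\tau$ on $V_M$.

By (3.2),
$$\kappa\sin\omega\,\tau[\omega]=P[\omega+2\eta]Q[\omega-2\eta]-P[\omega-2\eta]Q[\omega+2\eta],$$
and both $P$ and $Q$ solve (8.2). A polynomial solution is determined by two consecutive values along a generic infinite orbit $\omega+2\eta\mathbb Z$. So $\tau$ determines the span of $P$ and $Q$, and hence the pair. Distinct pairs, of the same or different levels, give distinct $\tau$.

The pairs of levels $d,\dots,L$ thus give $\sum_{d'\ge d}n(L,d')=\binom NM$ distinct joint eigenvalues on $V_M$. These are all of them. Dividing the characteristic polynomial of $S(z)$ on $V_M$ by that on $V_{M-1}$ leaves the one on $W_d$, and proves Lemma 1. $\square$
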